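\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\AGL}{\operatorname{AGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Z}{\mathbb Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Cyclic Shuffle Groups:\\ An Elementary Proof of the Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For \(k\geq3\), let \(H_{k,n}\) be the permutation group on \(kn\) cards generated by the \(k\) pile perfect shuffle and the cyclic permutation of the piles. Marsh showed that \(H_{k,n}\) is alternating or symmetric, apart from a family of wreath products and a family of affine groups. His proof depends on the classification of finite simple groups. We give a short elementary proof. Two-transitivity follows from a descent that divides the position of a card by a fixed integer. A few commutators then produce a \(3\)-cycle or an element moving at most a quarter of the deck, and a counting argument of Bochert finishes the proof. The only substantial result we quote is Jordan's theorem on \(3\)-cycles. The same proof determines every shuffle group whose pile group contains the standard cycle.
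\end{abstract}

\section{Introduction and statement of the result}

Fix \(k\geq3\) and \(n\geq1\), and let
\[
  N=kn,\qquad \Omega=\{0,1,\ldots,N-1\}.
\]
We write \([i,j)\) for the set of integers \(x\) with \(i\leq x<j\), and call \(\Omega_a=[an,(a+1)n)\) \emph{pile} \(a\). The perfect shuffle \(\sigma\) and the pile cycle \(\rho\) are given by
\[
  \sigma(an+b)=kb+a\quad(0\leq a<k,\ 0\leq b<n),\qquad
  \rho(x)=(x+n)\bmod N.
\]
Our subject is the group
\[
  H=H_{k,n}=\langle\sigma,\rho\rangle,
\]
which is \(\Sh(C_k,n)\) in the notation of \cite{AMP}. Permutations act on the left, \([g,h]=ghg^{-1}h^{-1}\), and \(\supp(g)\) is the set of points moved by \(g\).

Diaconis, Graham and Kantor \cite{DGK} determined the shuffle groups on two piles, and Medvedoff and Morrison \cite{MM} began the study of more piles. The group in which all permutations of the piles are allowed was determined by Xia, Zhang, Zhang and Zhu \cite{XZZZ}; see also \cite{Zhang}. The cyclic case was the subject of \cite[Conjecture~1.10]{AMP} and \cite[Conjecture~5.1]{XZZZ}, and Marsh \cite{Marsh} settled it as follows.

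\begin{theorem}[Marsh]\label{thm:main}
Let \(k\geq3\) and \(n\geq1\).
\begin{enumerate}[(i)]
\item If \(n=k^f\) with \(f\geq0\), then \(H_{k,n}\cong C_k\wr C_{f+1}\) in product action.
\item If \(k=4\) and \(n=2\cdot4^j\) with \(j\geq0\), then \(H_{k,n}\cong\AGL(2j+3,2)\) in its natural action.
\item Otherwise \(H_{k,n}=\Alt(kn)\) if both \(n(k-1)\) and \(\binom k2\binom n2\) are even, and \(H_{k,n}=\Sym(kn)\) if not.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are older \cite{AMP,CHMW,XZZZ}, and the difficulty lies in (iii). Marsh proves \(2\)-transitivity by means of a digraph on base \(k\) digits. He then applies the fixed point ratio theorems of Burness and Guralnick \cite{BG} and, for \(k=3\), works through the list of \(2\)-transitive groups. Both of these tools rest on the classification of finite simple groups. We use neither the digraph nor these tools.

Call a nonidentity permutation of \(N\) points \emph{small} if it moves at most \(\max\{3,N/4\}\) of them. Part (iii) will follow from three statements.

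\begin{theorem}\label{thm:two}
If \(n\) is not a power of \(k\), then \(H_{k,n}\) is \(2\)-transitive.
\end{theorem}

\begin{theorem}\label{thm:bochert}
A finite \(2\)-transitive group with a small element contains the alternating group.
\end{theorem}

\begin{theorem}\label{thm:small}
In case \textup{(iii)} of Theorem~\ref{thm:main}, the group \(H_{k,n}\) has a small element.
\end{theorem}

Several ingredients come from earlier work. The coordinates of Section~\ref{sec:rotations}, formula \eqref{eq:power}, and the plan of lowering a card while the last card stays fixed appear in \cite[Section~4]{XZZZ} and \cite{Zhang}. The block rotations of Lemma~\ref{lem:rotations} are Marsh's \cite[Sections~3 and~6]{Marsh}, as are the use of parity for \(k=4\) in Section~\ref{sec:two} and the two words used for \(6\) and \(12\) cards in Section~\ref{sec:three}. Theorem~\ref{thm:bochert} is a form of Bochert's bound on the minimal degree \cite{Bochert}; see \cite[Section~5.4]{DM} and \cite{Schomburg}. We need that bound with no error term and in every degree, so we include his argument with a slight refinement. All of these ingredients are proved below. The new steps are the descent \(x\mapsto\lfloor x/t\rfloor\) in Section~\ref{sec:two} and the construction of small elements in Sections~\ref{sec:four} and~\ref{sec:three}.

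\section{Power decks and parity}

This section repeats the known arguments for the two exceptional families and for the signs; compare \cite[Section~2]{Marsh}.

\begin{proposition}\label{prop:exceptions}
Parts \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main} hold.
\end{proposition}

\begin{proof}
In (i), write each card as a word of \(f+1\) digits in base \(k\). Then \(\sigma\) rotates the word by one place and \(\rho\) adds \(1\) modulo \(k\) to its leading digit. These are the standard generators of \(C_k\wr C_{f+1}\) in product action.

In (ii), let \(m=2j+3\) and identify the card \(\sum_i x_i2^i\) with \((x_0,\ldots,x_{m-1})\in\mathbb F_2^m\). Then \(\sigma\) rotates the coordinates by two places, and \(\rho\) changes only the last two, by
\[
  (x_{m-2},x_{m-1})\mapsto(x_{m-2}+1,\ x_{m-1}+x_{m-2}).
\]
So \(H\leq\AGL(m,2)\). As \(m\) is odd, every rotation of the coordinates is a power of \(\sigma\). Since \(\rho^2\) adds \(1\) to \(x_{m-1}\), the group \(H\) contains all translations, and hence the linear part of \(\rho\). Let \(T_{pq}\) be the transvection that adds \(x_q\) to \(x_p\). Conjugating by rotations gives \(T_{p+1,p}\in H\) for all \(p\in\Z/m\Z\). The relation \([T_{pq},T_{qr}]=T_{pr}\), for distinct \(p,q,r\), then gives every \(T_{pq}\), and these generate \(\GL(m,2)\).
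\end{proof}

\begin{proposition}\label{prop:parity}
We have \(H\leq\Alt(N)\) if and only if \(n(k-1)\) and \(\binom k2\binom n2\) are both even.
\end{proposition}

\begin{proof}
The permutation \(\rho\) has \(n\) cycles of length \(k\). The inversions of \(\sigma\) are the pairs \(an+b\), \(a'n+b'\) with \(a<a'\) and \(b>b'\), and there are \(\binom k2\binom n2\) of them.
\end{proof}

\section{Residual coordinates and block rotations}
\label{sec:rotations}

Until the final section, \(n\) is not a power of \(k\). Write
\[
  N=k^dt,\qquad k\nmid t,\qquad e=\gcd(k,t).
\]
Thus \(d\geq1\), \(t\geq2\), \(n=k^{d-1}t\) and \(e\leq k/2\). Each card is uniquely \(At+X\) with \(0\leq A<k^d\) and \(0\leq X<t\). The shuffle fixes \(0\) and \(N-1\) and is multiplication by \(k\) modulo \(N-1\). Since \(k^dt\equiv1\pmod{N-1}\), it follows that
\begin{equation}\label{eq:power}
  \sigma^d(At+X)=k^dX+A.
\end{equation}

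The sets \(I_A=[At,(A+1)t)\) are called \emph{blocks}, and each pile is a union of blocks. For a function \(f\colon\Z/k\Z\to\Z/t\Z\), let \(c_f\) rotate every block of pile \(a\) by \(f(a)\) places:
\[
  c_f(At+X)=At+\bigl((X+f(a))\bmod t\bigr)\qquad(I_A\subseteq\Omega_a).
\]
The set \(M=\{f:c_f\in H\}\) is an additive group. Conjugation by \(\rho\) shows that it is closed under translation of the argument. Let \(\delta_a\) be the indicator function of \(a\in\Z/k\Z\).

\begin{lemma}\label{lem:rotations}
Let \(a,b\in\Z/k\Z\) be distinct.
\begin{enumerate}[(i)]
\item If \(a\equiv b\pmod e\), then \(\delta_a-\delta_b\in M\).
\item Unless \(k=2e\) and \(b=a+e\), some \(f\in M\) has \(f(a)=1\) and \(f(b)=0\).
\item If \(k=2e\) and \(b=a+e\), then \(u=t/e\) is odd, and some \(f\in M\) has \(f(a)=u\) and \(f(b)=0\).
\end{enumerate}
In every case, some \(f\in M\) has \(f(a)\neq0=f(b)\).
\end{lemma}

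\begin{proof}
Take a card \(At+X\) in pile \(i\), so that \(A=ik^{d-1}+A'\) with \(0\leq A'<k^{d-1}\). By \eqref{eq:power}, its image under \(\sigma^d\) is \(k^{d-1}(kX+i)+A'\). Applying \(\rho\) to this image adds \(t\) to \(kX+i\) modulo \(kt\). Therefore
\[
  \sigma^{-d}\rho\sigma^d=\rho^tc_F,\qquad\text{where }
  F(i)=\left\lfloor\frac{i+t}{k}\right\rfloor\quad(0\leq i<k),
\]
and so \(F\in M\). The difference \(i\mapsto F(i)-F(i-1)\) equals \(\delta_{-t}-\delta_0\). Sums of translates of this function give (i).

The class of \(a\) modulo \(e\) has \(k/e\geq2\) elements. In case (ii) it contains some \(a'\notin\{a,b\}\), and we take \(f=\delta_a-\delta_{a'}\).

In case (iii), \(\gcd(2e,eu)=e\) forces \(u=2\mu+1\) for an integer \(\mu\). Then \(F\) equals \(\mu\) on \([0,e)\) and \(\mu+1\) on \([e,k)\). Some translate of \(F\) thus takes the values \(\mu+1\) at \(a\) and \(\mu\) at \(b\). Adding \(\mu(\delta_a-\delta_b)\) to it gives \(f\). Finally \(0<u<t\), because \(e=k/2>1\).
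\end{proof}

We also use \(\tau=\sigma\rho\sigma^{-1}\), which is the product of the cycles \((kb,\ kb+1,\ \ldots,\ kb+k-1)\). It preserves \([0,m)\) when \(k\mid m\). In the other cases exactly one card leaves this interval:
\begin{equation}\label{eq:cross}
  \tau(m-1)=m\quad\text{and}\quad \tau\bigl([0,m)\bigr)\setminus[0,m)=\{m\}\qquad\text{if }k\nmid m.
\end{equation}

\section{Two-transitivity by descent}
\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
The stabilizer \(K\) of \(N-1\) contains \(\sigma\) and every \(c_f\) with \(f\in M\) and \(f(k-1)=0\). Since \(\rho\) moves \(N-1\), it is enough to show that every \(K\)-orbit \(\mathcal O\neq\{N-1\}\) contains \(0\). Suppose that \(x=\min\mathcal O\) is positive.

Call pile \(a\) \emph{free} if some \(f\in M\) has \(f(a)=1\) and \(f(k-1)=0\). A card \(At+X\) in a free pile can be rotated within \(K\) to \(At\), and \(\sigma^d(At)=A\). Hence
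\begin{equation}\label{eq:descent}
  \text{if \(y\in\mathcal O\) lies in a free pile, then }\lfloor y/t\rfloor\in\mathcal O.
\end{equation}
So the pile of \(x\) is not free. It is not the last pile either, since there \(N-1-\sigma(x)=k(N-1-x)\), which would give \(\sigma(x)<x\).

By Lemma~\ref{lem:rotations}, the only remaining possibility is that \(k=2e\), that \(x\) lies in pile \(e-1\), and that \(t=eu\) with \(u\geq3\) odd. Write \(x=At+X\). By part (iii) of that lemma, \(\mathcal O\) contains \(At+Y\) for every \(Y\in[0,t)\) with \(Y\equiv X\pmod u\). Choosing \(Y<u\) gives
\[
  (e-1)n\leq x\leq\sigma^d(At+Y)=k^dY+A<k^du=2n.
\]
Thus \(e=2\), \(k=4\) and \(t=2u\geq6\). As \(u\) is odd, we may instead choose \(Y\) even. Then \(At+Y\) is even, so \(y=\sigma^{-1}(At+Y)\) lies in pile \(0\) or pile \(2\), and both are free. Now \(\lfloor y/t\rfloor<N/6<n\leq x\), which by \eqref{eq:descent} contradicts the choice of \(x\).
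\end{proof}

\section{From a small element to the alternating group}

We start with the standard facts on commutators.

\begin{lemma}\label{lem:commutator}
Let \(g,h\) be permutations and let \(\Delta=\supp(g)\cap\supp(h)\).
\begin{enumerate}[(i)]
\item If \(g\) or \(h\) does not preserve \(\Delta\), then \([g,h]\neq1\).
\item The support of \([g,h]\) lies in \(\Delta\cup g\Delta\cup h\Delta\), so it has at most \(3|\Delta|\) points.
\item If \(\Delta\), \(g\Delta\), \(h\Delta\) are pairwise disjoint, then \([g,h]\) is the product of the \(3\)-cycles \((x,\ gx,\ hx)\) for \(x\in\Delta\). In particular, \([g,h]\) is a \(3\)-cycle when \(|\Delta|=1\).
\end{enumerate}
\end{lemma}

\begin{proof}
Commuting permutations preserve each other's supports, which gives (i). For (ii), take \(x\) outside the union, and assume by symmetry that \(h\) fixes \(x\). Since \(g^{-1}x\notin\Delta\), the point \(g^{-1}x\) is either equal to \(x\) or in \(\supp(g)\setminus\Delta\), so \(h\) fixes it too. Thus \(g^{-1}h^{-1}x=h^{-1}g^{-1}x\), that is, \([g,h]\) fixes \(x\). In (iii), for \(x\in\Delta\), the points \(g^{\pm1}x\) are fixed by \(h\) and the points \(h^{\pm1}x\) are fixed by \(g\). Evaluating \([g,h]\) at \(x\), \(gx\) and \(hx\) gives the stated cycle.
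\end{proof}

Jordan's theorem \cite[Theorem~3.3A]{DM} states that a finite primitive group containing a transposition or a \(3\)-cycle contains the alternating group.

\begin{proof}[Proof of Theorem~\ref{thm:bochert}]
Let \(G\) be \(2\)-transitive of degree \(N\), and let \(m\) be the least number of points moved by a nonidentity element. By Jordan's theorem, it suffices to show that \(m\geq4\) implies \(N<4m\).

Choose \(g\in G\) whose support \(S\) has size \(m\), taking \(g\) of order \(3\) if possible, and fix \(x\in S\). Let \(h\) be the conjugate of \(g\) by a uniformly random element of the stabilizer \(G_x\), and let \(\Delta=S\cap\supp(h)\). Then \(x\in\Delta\), and by \(2\)-transitivity each other point of \(S\) belongs to \(\Delta\) with probability
\[
  p=\frac{m-1}{N-1}.
\]
Let \(U=S\setminus\{x,gx,g^{-1}x\}\) if \(g\) has order \(3\), and \(U=S\setminus\{x,gx\}\) otherwise. This set is nonempty. We claim that
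\begin{equation}\label{eq:third}
  gx\notin\Delta\quad\Longrightarrow\quad|\Delta\cap U|\geq|U|/3.
\end{equation}

Suppose that \(gx\notin\Delta\). Then \([g,h]\neq1\), so \(m\leq|\Delta\cup g\Delta\cup h\Delta|\leq3|\Delta|\).

If \(g\) does not have order \(3\), then \(m\neq3|\Delta|\). For otherwise Lemma~\ref{lem:commutator}(iii) would give an element of order \(3\) moving exactly \(m\) points. Hence \(|\Delta\cap U|=|\Delta|-1\geq(m-2)/3=|U|/3\).

If \(g\) has order \(3\), then \(3\mid m\) and \(|U|/3=m/3-1\). When \(g^{-1}x\notin\Delta\), we have \(|\Delta\cap U|=|\Delta|-1\geq m/3-1\). When \(g^{-1}x\in\Delta\), we have \(x\in\Delta\cap g\Delta\), so \(|\Delta|\geq m/3+1\) and \(|\Delta\cap U|=|\Delta|-2\geq m/3-1\). This proves \eqref{eq:third}.

The expected size of \(\Delta\cap U\) is \(p|U|\), and the event \(gx\notin\Delta\) has probability \(1-p\). So \(p\geq(1-p)/3\). Thus \(p\geq1/4\), which says that \(N\leq4m-3\).
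\end{proof}

\section{Small elements for at least four piles}
\label{sec:four}

Case (ii) of Theorem~\ref{thm:main} is the case \((k,t)=(4,2)\), which we exclude from now on. The first lemma also allows \(k=3\).

\begin{lemma}\label{lem:pile}
Suppose that \(k\mid n\). Let \(c=c_{\delta_0-\delta_e}\), and choose \(f\in M\) with \(f(0)\neq0=f(e)\). Then
\[
  w=[c_f,\tau c\tau^{-1}]
\]
is a nonidentity element of \(H\) supported in \(\Omega_0\).
\end{lemma}

\begin{proof}
Here \(kt\mid n\), so \(\tau\) preserves each pile, and therefore so do \(c_f\) and \(h=\tau c\tau^{-1}\). On every pile but \(\Omega_0\), one of these two is trivial. Hence \(\supp(w)\subseteq\Omega_0\).

Suppose that \(w=1\). Then \(c_f\) permutes the orbits of \(\langle h\rangle\). One such orbit is \(J=\tau(I_0)\), which by \eqref{eq:cross} consists of \(t-1\) cards of \(I_0\) and the card \(t\in I_1\). Since \(c_f\) preserves both blocks and moves \(t\), the orbit \(c_f(J)\) is different from \(J\), and it also contains \(t-1\) cards of \(I_0\). Distinct orbits are disjoint, so \(2(t-1)\leq t\) and \(t=2\).

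Now \(J=\{1,2\}\) and \(c_f(J)=\{0,3\}\), so \(h(0)=3\). But \(h(0)=\tau c(k-1)\) equals \(k-1\) for even \(k\) and \(k+1\) for odd \(k\). This forces \(k=4\), the excluded case.
\end{proof}

\begin{proposition}\label{prop:four}
If \(k\geq4\), then \(H\) has a small element.
\end{proposition}

\begin{proof}
If \(k\mid n\), the element of Lemma~\ref{lem:pile} is small. If \(k\geq8\), then \(c_{\delta_0-\delta_e}\) is small. So assume that \(4\leq k\leq7\) and \(k\nmid n\). Then \(t=n\), and the blocks are the piles.

If \(e=1\), the elements \(\tau c_{\delta_0-\delta_1}\tau^{-1}\) and \(c_{\delta_2-\delta_3}\) have supports \(\tau([0,2n))\) and \([2n,4n)\). Since \(k\nmid2n\), these meet in the single card \(2n\) by \eqref{eq:cross}. The commutator of the two elements is a \(3\)-cycle.

If \(e\geq2\), then \(k\in\{4,6\}\). Put \(a=k-e\) and
\[
  g=\tau c_{\delta_0-\delta_a}\tau^{-1},\qquad h=c_{\delta_1-\delta_{a+1}}.
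\]
Their supports meet in \(\Delta=\tau(\Omega_0\cup\Omega_a)\cap(\Omega_1\cup\Omega_{a+1})\). The permutation \(\tau\) preserves \([(k/e)n,N)\), and \(2\leq k/e\leq a\), so \(\tau(\Omega_a)\) misses \(\Omega_1\). As \(\tau\) raises no card by more than one place, \eqref{eq:cross} gives
\[
  \{n\}\subseteq\Delta\subseteq\{n,(a+1)n\}.
\]
Since \(h(n)=n+1\notin\Delta\), the commutator \([g,h]\) is nontrivial and moves at most six cards. It is small if \(N\geq24\). Only \((k,n)=(6,2)\) and \((6,3)\) remain. For these take \(a=e=n\) instead. Then \(\tau(\Omega_0\cup\Omega_a)\) is \(\{0,1,2,5\}\) or \(\{1,2,3,6,10,11\}\) respectively, so \(\Delta=\{n\}\) and \([g,h]\) is a \(3\)-cycle.
\end{proof}

\section{Completion of the three pile case}
\label{sec:three}

Let \(k=3\). Then \(e=1\), so \(M\) contains every function whose values sum to zero. We write \(f\) as the triple \((f(0),f(1),f(2))\).

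\begin{proposition}\label{prop:three-divides}
If \(3\mid n\), then \(H\) has a small element.
\end{proposition}

\begin{proof}
Take \(c\) and \(w\) from Lemma~\ref{lem:pile}. Cut \(\Omega_0\) into runs of \(3t\) consecutive cards. Each of \(\tau\), \(c\) and \(w\) preserves these runs and acts in the same way on all of them.

Suppose that \(t=2\). On the first run, \(\tau=(0\,1\,2)(3\,4\,5)\) and \(c=c_f=(0\,1)(2\,3)(4\,5)\). There \(w=(0\,2\,5)(1\,4\,3)\) and \([w,\tau]=(0\,4)(2\,3)\). So \([w,\tau]\) moves \(2n/3=2N/9\) cards and is small.

Now let \(t\geq4\). Adjacent cards \(y-1,y\) of \(\Omega_0\) lie in a common cycle of \(\tau\) unless \(3\mid y\), and in a common cycle of \(c\) unless \(t\mid y\). So \(\langle\tau,c\rangle\) is transitive on each run. After conjugating \(w\) by an element of this group, we may assume that \(w\) moves \(n-1\).

Put \(\ell=3^{d-1}\), so that \(n=\ell t\), and let \(v=\sigma^d\rho\sigma^{-d}\). By \eqref{eq:power},
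\[
  v(\ell y+z)=\ell\,\tau(y)+z\qquad(0\leq y<3t,\ 0\leq z<\ell).
\]
By \eqref{eq:cross} with \(m=t\), we get \(v(\Omega_0)\subseteq[0,n+\ell)\) and \(v(n-1)=n+\ell-1\). The supports of \(g=vwv^{-1}\) and \(h=c_{(0,1,-1)}\) therefore meet in a subset \(\Delta\) of \([n,n+\ell)\) that contains \(n+\ell-1\). Since \(t\nmid\ell\), the element \(h\) sends this card to \(n+\ell\notin\Delta\). Thus \([g,h]\) is nontrivial and moves at most \(3\ell=N/t\leq N/4\) cards.
\end{proof}

\begin{proposition}\label{prop:three-coprime}
If \(3\nmid n\), then \(H\) contains a \(3\)-cycle.
\end{proposition}

\begin{proof}
For \(n=2\) we have \(\rho\sigma=(0\ 2\ 3)(1\ 5)\), and for \(n=4\) we have \(\rho\sigma^2=(0\ 4\ 7)(2\ 11\ 3\ 9\ 8\ 10\ 6)\). Each has a \(3\)-cycle as a power.

Let \(n\geq5\), and choose \(r\in\{1,2\}\) with \(3\mid n+r\). The element \(q=c_{(3,0,-3)}\) shifts the outer piles by three places, so it carries all but four cycles of \(\tau\) to cycles of \(\tau\). The images of the other four are
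\[
\begin{array}{lllll}
r=1:&(n-2,\,n-1,\,0),&(1,\,2,\,n),&(2n-1,\,3n-3,\,3n-2),&(3n-1,\,2n,\,2n+1);\\[2pt]
r=2:&(n-1,\,0,\,1),&(2,\,n,\,n+1),&(2n-2,\,2n-1,\,3n-3),&(3n-2,\,3n-1,\,2n).
\end{array}
\]
Hence \(q\tau q^{-1}=\pi\tau\pi\), where \(\pi=(0,\,n)(2n-1,\,3n-1)\) if \(r=1\), and \(\pi=(2,\,n-1)(2n,\,3n-3)\) if \(r=2\). In both cases
\[
  g=[q,\tau]=\pi\cdot\tau\pi\tau^{-1}
   =(0,\ n)(r,\ n+r-3)(2n-r,\ 3n-r)(2n,\ 3n-3).
\]
The conjugate of \(g\) by \(p=c_{(0,r,-r)}\) is
\[
  h=pgp^{-1}=(0,\ n+r)(r,\ n+r-3)(n,\ 3n-2r)(3n-r,\ 3n-r-3),
\]
and so
\[
  gh=(0,\ n+r,\ n,\ 3n-2r)\,(2n-r,\ 3n-r,\ 3n-r-3)\,(2n,\ 3n-3).
\]
The displayed cycles are disjoint, since \(n\geq5\) when \(r=1\) and \(n\geq7\) when \(r=2\). Therefore \((gh)^4\) is a \(3\)-cycle.
\end{proof}

Propositions~\ref{prop:four}, \ref{prop:three-divides} and~\ref{prop:three-coprime} together prove Theorem~\ref{thm:small}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
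Proposition~\ref{prop:exceptions} covers (i) and (ii). In case (iii), \(H\) is \(2\)-transitive by Theorem~\ref{thm:two} and has a small element by Theorem~\ref{thm:small}. It contains \(\Alt(N)\) by Theorem~\ref{thm:bochert}, and Proposition~\ref{prop:parity} says when the two groups are equal.
\end{proof}

\section{Consequences and scope}

For \(P\leq\Sym(k)\), the group \(\Sh(P,n)\) is generated by \(\sigma\) and the maps \(an+b\mapsto\pi(a)n+b\) with \(\pi\in P\). As Marsh observed \cite[Section~9]{Marsh}, the cyclic case determines this group whenever \(P\) contains \(C_k=\langle(0\ 1\ \cdots\ k-1)\rangle\).

\begin{corollary}
Let \(k\geq3\) and \(C_k\leq P\leq\Sym(k)\). In cases \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}, the group \(\Sh(P,n)\) is \(P\wr C_{f+1}\) and \(\AGL(2j+3,2)\) respectively. In case \textup{(iii)}, it is \(\Alt(kn)\) if \(\binom k2\binom n2\) is even and either \(n\) is even or \(P\leq\Alt(k)\), and it is \(\Sym(kn)\) otherwise.
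\end{corollary}

\begin{proof}
In case (i), \(P\) acts on the leading digit and \(\sigma\) rotates the digits. In case (ii), every permutation of the two leading bits is affine, so \(H\leq\Sh(P,n)\leq\AGL(2j+3,2)=H\). In case (iii), \(\Sh(P,n)\geq H\geq\Alt(kn)\), and the generator given by \(\pi\) has sign \(\operatorname{sgn}(\pi)^n\).
\end{proof}

Taking \(P=\Sym(k)\) proves the classification in \cite{XZZZ} without the classification of finite simple groups and without machine computation. The argument relies on the pile cycle \(\rho\), so it does not address pile groups that omit \(C_k\), such as \(\Alt(k)\) for even \(k\).

\end{document}
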